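\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathbf e}
\newcommand{\step}[2]{\smallskip\underline{Step #1}: \emph{#2}}

\begin{document}

\title{Existence of nondegenerate $\R^n$-actions of arbitrary toric degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which torus actions on a closed $n$-manifold are associated to nondegenerate $\R^n$-actions in the sense of Zung and Minh. There are three obstructions, coming from the slice representations, the first homology and the equivariant tangent bundle, and there is no other one, whatever the dimension and the toric degree. Further results include: a criterion for the existence of totally hyperbolic actions invariant under a finite group, a sharp criterion for the number of directions of the associated vectors, and the toric rank of all closed orientable 3-manifolds and simply connected 4-manifolds.
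\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The subject of this paper is the existence problem for nondegenerate actions of $\R^n$ on closed $n$-manifolds. In dynamics, these actions are integrable systems with $n$ commuting vector fields and no first integral. In geometry, they include toric manifolds and their real loci. Their general theory is due to Zung and Minh \cite{ZM}, whose terminology we follow.

Such an action factors through an effective action of $\T^k\times\R^{n-k}$. The number $k$ is its {\bf toric degree}, and the action of $\T^k$ is its {\bf associated torus action}. The action is {\bf totally hyperbolic} if $k=0$. The largest toric degree which occurs on a manifold is the {\bf toric rank} of that manifold.

Zung and Minh classified the actions of toric degree $n$ and $n-1$, and identified the topological toric manifolds of \cite{IFM} as a class of actions of toric degree $n/2$. They constructed totally hyperbolic actions on all closed surfaces \cite[Theorem 5.11]{ZM} and on real moment-angle manifolds, and conjectured that every closed manifold has one \cite[Conjecture 5.12]{ZM}. Bouloc \cite{Bou} studied the flows of these actions and gave constructions on $S^3$ and $\R P^3$. The realization theorems for other toric degrees \cite[Theorems 6.12, 8.1, 8.4]{ZM} take as input a totally hyperbolic action on the quotient orbifold, and leave open when that input exists. We give a purely topological criterion, valid for all $n$ and $k$. Actions are always assumed to be smooth, and we do not treat open manifolds.

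The sections are arranged as follows.

In Section 2 we describe totally hyperbolic actions by {\bf logarithmic maps}. We single out the {\bf cyclic} ones, whose associated vectors are proportional to points of the moment curve, and show that they have a gradient-like generator (Proposition \ref{prop:lyap}).

In Section 3 we prove the {\bf descent theorem} (Theorem \ref{thm:descent}), our main tool: the existence of a cyclic logarithmic map passes, equivariantly, from a closed manifold to any regular level set in it.

In Section 4 we characterize the finite group actions which commute with a totally hyperbolic action (Theorem \ref{thm:finite}). We also show that, for $m>n$, the associated vectors can be put on $m$ lines exactly when $TM\oplus\R^{m-n}$ is a sum of line bundles (Theorem \ref{thm:lines}). Four lines suffice for every closed 3-manifold.

Section 5 contains the main result, the {\bf extension theorem} (Theorem \ref{thm:main}). An effective torus action is associated to a nondegenerate action if and only if its slices are standard up to diagonal signs and, on the set where it is locally free, the orbits inject in rational first homology and the tangent bundle is stably and equivariantly a sum of real line bundles. For $k=0$ only the last condition remains, so the conjecture above holds for $n\le3$ and fails for every $n\ge4$.

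In Section 6 we make the criterion explicit for locally standard actions and for toric degree $n-2$, and compute toric ranks in dimensions 3 and 4.

\section{Hyperbolic singularities and logarithmic maps}

\subsection{Singular hypersurfaces}

Denote by $X_w$ $(w\in\R^d)$ the generators of a nondegenerate action $\rho$ on a $d$-manifold $W$. By \cite[Theorem 2.6]{ZM}, a point without elbolic components is the center of a chart in which
\begin{equation}\label{eq:NF}
X_{w_i}=x_i\frac{\partial}{\partial x_i}\quad(i\le h),\qquad X_{w_i}=\frac{\partial}{\partial x_i}\quad(i>h)
\end{equation}
for some basis $(w_i)$ of $\R^d$. The {\bf associated vectors} $w_1,\dots,w_h$ depend only on the point, up to order \cite[Theorem 2.8]{ZM}. Suppose that all points are of this type, as is the case when $\rho$ is totally hyperbolic. Then the points having a given associated vector form a closed embedded hypersurface $H$, possibly disconnected. We call $H$ a {\bf singular hypersurface} and denote its vector by $v_H$. Singular hypersurfaces cross normally, and each of them is preserved by every diffeomorphism commuting with $\rho$.

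\begin{defn}
Let a compact Lie group $K$ act on $W$. A $K$-vector bundle $V$ is {\bf stably split} if, for some $a$, $V\oplus\R^a$ is $K$-isomorphic to a sum of real $K$-line bundles. Here $\R^a$ is the product bundle, with trivial action on the fiber.
\end{defn}

An invariant metric reduces the structure group of a real $K$-line bundle to $\pm1$. A section $s$ is then locally a function defined up to sign, and $ds$ makes sense. The next lemma is an equivariant form of a known fact, see \cite[Section 2]{LLSS}.

\begin{lemma}\label{lem:log}
Let $D=H_1\cup\dots\cup H_m$ be a union of closed $K$-invariant hypersurfaces which cross normally, and let $T_DW$ be the bundle whose sections are the vector fields tangent to all $H_i$. Each $H_i$ is the transversal zero set of an invariant section $s_i$ of a $K$-line bundle $L_i$, and equivariantly
\[ TW\oplus\R^m\cong T_DW\oplus L_1\oplus\dots\oplus L_m. \]
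\end{lemma}

\begin{proof}
A partition of unity and averaging give an invariant function, positive off $H_i$, which near each point of $H_i$ is the square of a local equation. Its local smooth square roots differ by signs, and define $L_i$ and $s_i$. The bundle map $(X,a)\mapsto(ds_i(X)-a_is_i)_i$ from $TW\oplus\R^m$ to $\bigoplus L_i$ is onto, by transversality. The sections of its kernel correspond bijectively to the vector fields tangent to all $H_i$.
\end{proof}

When $D$ is the singular set of an action of type \eqref{eq:NF}, the generators trivialize $T_DW$.

\subsection{Logarithmic maps}

Until the end of Section 4, $\Gamma$ is a finite group acting on the manifolds considered, and ``invariant'' means $\Gamma$-invariant.

\begin{defn}
A {\bf logarithmic map} on $W^d$ is an invariant map $y$ from a dense open subset of $W$ to $\R^d$, such that every point of $W$ is the center of a cubical chart, called a {\bf normal chart}, in which
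\[ y=\mathrm{const}+\sum_{i\le h}w_i\log|x_i|+\sum_{i>h}w_ix_i \]
for some basis $(w_i)$ of $\R^d$.
\end{defn}

The equations $X_wy=w$ define commuting invariant vector fields on $W$, of the form \eqref{eq:NF}. If $W$ is closed they generate a nondegenerate action $\rho$. It is totally hyperbolic, because
\begin{equation}\label{eq:equiv}
y(\rho(w,x))=y(x)+w.
\end{equation}

\begin{lemma}\label{lem:restrict}
1) Suppose that $y=\sum_{i\le h}w_i\log|x_i|+f(x)$ with $f$ smooth, and that $w_1,\dots,w_h,\partial_{h+1}f(0),\dots,\partial_df(0)$ are independent. Then every basis extending $w_1,\dots,w_h$ is the basis of a normal chart at $0$.

2) If $y$ is logarithmic and $S$ is an invariant hypersurface transverse to $X_v$, then $y|_S$ modulo $\R v$ is a logarithmic map on $S$. Its associated vectors are images in $\R^d/\R v$ of those of $y$.
\end{lemma}

\begin{proof}
1) Write $f-f(0)=\sum f_iw_i$, and take the coordinates $x_ie^{f_i}$ $(i\le h)$ and $f_i$ $(i>h)$.

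2) At a point of $S$ we have $X_v\neq0$, so by 1) there is a normal chart with $h<d$ and $w_d=v$. Then $x_1,\dots,x_{d-1}$ restrict to a normal chart on $S$.
\end{proof}

\begin{lemma}[Box charts]\label{lem:box}
Let $y$ be a logarithmic map on a closed manifold $W$. Each singular hypersurface $H$ has an invariant neighborhood $U_H=\{|t_H|<5\}$, where $t_H$ is a local equation of $H$ defined up to sign near $\overline U_H$, and $|t_H|$ is invariant, such that the following holds.

Let $x\in W$ and $J=\{H\mid x\in U_H\}$. Then $x$ has a neighborhood $(-5,5)^J\times B$ with coordinates $((t_H)_{H\in J},z)$, disjoint from $\{|t_{H'}|\le4\}$ for all $H'\notin J$, in which
\begin{equation}\label{eq:box}
y=\sum_{H\in J}v_H\log|t_H|+f(z).
\end{equation}
The coordinate field $\partial_H=\partial/\partial t_H$ equals $X_{v_H}/t_H$.
\end{lemma}

\begin{proof}
Cover $W$ by finitely many normal charts. Normalizing products of cut-off functions of the coordinates, each constant near $0$, we get a subordinate partition of unity $(\chi_\alpha)$ with $X_{v_H}\chi_\alpha=0$ near $H$, for all $H$ and $\alpha$. Let $R_H$ be the average over $\Gamma$ of $\sum\chi_\alpha x_{\alpha,H}^2$, where the sum is over the charts meeting $H$ and $x_{\alpha,H}$ is the coordinate vanishing on $H$. Near $H$, the function $R_H$ is locally the square of an equation of $H$, and $X_{v_H}R_H=2R_H$. Near any $H'\ne H$ we have $X_{v_{H'}}R_H=0$.

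Define $t_H$ near $H$ as a local smooth square root of $CR_H$. For a large constant $C$, the sets $\{|t_H|\le6\}$ are compact and lie in the neighborhoods just mentioned. On them the fields $\partial_H=X_{v_H}/t_H$ are smooth, commute, and satisfy $\partial_Ht_{H'}=\delta_{HH'}$. In particular the flow of $\partial_H$ preserves $U_{H'}$ and $\{|t_{H'}|\le4\}$ for $H'\neq H$. Move $x$ by these flows to a point of $\bigcap_{H\in J}H$, let $B$ be a small ball around that point in this intersection, and flow out from $B$. This gives the chart. In it, $y-\sum v_H\log|t_H|$ is smooth and is killed by each $t_H\partial_H$, so it depends only on $z$.
\end{proof}

The slice $(-5,5)^J\times\{z\}$ containing $x$ is the {\bf box} of $x$. Since $y$ is a local diffeomorphism at regular points, the $v_H$ $(H\in J)$ and the partial derivatives of $f$ form a basis of $\R^d$ for each $z$.

\subsection{Cyclic maps}

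Put $\gamma_d(i)=(1,i,\dots,i^{d-1})$ and $\e=(0,\dots,0,1)\in\R^d$.

\begin{defn}
A logarithmic map is {\bf $m$-cyclic} if each associated vector is a multiple of one of $\gamma_d(1),\dots,\gamma_d(m)$.
\end{defn}

By Lemma \ref{lem:restrict}, an $m$-cyclic map induces an $m$-cyclic map on any invariant hypersurface transverse to $X_\e$.

Bouloc \cite{Bou} constructed Morse functions for a generic generator, assuming that its flow has no cycles. For cyclic maps and the generator $X_\e$ we can prove this assumption. The argument resembles acyclicity arguments for cyclic polytopes, cf.\ \cite{Ram}.

\begin{prop}\label{prop:lyap}
For an $m$-cyclic map on a closed manifold $W^d$, $d\ge2$, the zeros of $X_\e$ are the finitely many fixed points of $\rho$, and they are hyperbolic. There is an invariant smooth function $F$ with $X_\e F>0$ at all other points.
\end{prop}

\begin{proof}
\step1{Every trajectory of $X_\e$ converges to a fixed point of $\rho$ in each direction.}

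Let $q$ be a forward or backward limit point of the trajectory of $x$, and let $A$ be the span of the associated vectors of $q$. The map $y$ modulo $A$ extends smoothly to the open set of points whose associated vectors all lie in $A$. This set contains $q$. It also contains the trajectory, because each singular hypersurface through $x$ contains $q$. By \eqref{eq:equiv}, $\e\in A$. Fewer than $d$ distinct vectors $\gamma_d(i)$ are independent modulo $\e$, so $q$ has $d$ associated vectors, i.e.\ it is a fixed point. Fixed points are isolated and limit sets are connected, whence the convergence.

\step2{There are no cycles.}

Order the hypersurfaces through a fixed point $p$ so that their vectors are $a_l\gamma_d(i_l)$ with indices $i_1<\dots<i_d$. By Lagrange interpolation, in a normal chart at $p$,
\[ X_\e=\sum_lc_lx_l\frac{\partial}{\partial x_l},\qquad c_l^{-1}=a_l\prod_{l'\ne l}(i_l-i_{l'}). \]
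Thus $c_l$ has the sign of $(-1)^{d-l}a_l$, which depends only on the hypersurface and on its place $l$. Define the \emph{code} of $p$ to be the sequence whose $l$-th term is $i_l$ if $c_l>0$, and $2m+1-i_l$ if $c_l<0$.

Consider a nonconstant trajectory from $p$ to $q$. We claim that the code of $q$ is lexicographically larger than that of $p$. By the linear form of $X_\e$, a hypersurface with negative eigenvalue at $p$, or with positive eigenvalue at $q$, contains the trajectory and hence both points.

Some hypersurface through $p$ does not contain the trajectory, and so has positive eigenvalue. If the codes were equal, the hypersurface through $q$ with the same index would have positive eigenvalue, and would contain the trajectory and $p$. Two different hypersurfaces through $p$ would then have proportional vectors, which is impossible.

Let $l$ be the first place where the codes differ. Denote the index and the eigenvalue in this place by $i,c$ for $p$, and by $j,c'$ for $q$. If $c>0>c'$ the claim is clear. If $c<0$, the $l$-th hypersurface of $p$ passes through $q$. Its place there is not less than $l$, since the earlier indices agree, and is not $l$, since the $l$-th terms differ. Hence $j<i$. Then $j$ is not an index of $p$, so $c'<0$, and $2m+1-j>2m+1-i$ as required. If $c'>0$, the symmetric argument gives $i<j$ and $c>0$. The claim is proved.

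\step3{The function $F$.}

By Steps 1 and 2 the fixed points form a Morse decomposition, so they make up the whole chain recurrent set \cite[Chapter II]{Con}. A smooth vector field on a closed manifold admits a smooth function with positive derivative off its chain recurrent set (Conley; see \cite[Proposition 2]{FKLZ}). Average this function over $\Gamma$.
\end{proof}

\section{Descent to hypersurfaces}

A given hypersurface is usually not transverse to $X_\e$. We will add many singular hypersurfaces to the action and replace the given one by a smooth staircase. Approximations of submanifolds of Euclidean space by subcomplexes of a fine cubical lattice, as in \cite{BHV}, are a model for this idea.

\subsection{Staircase functions}

Fix an even smooth function $b:\R\to[0,1]$, supported in $(-1,1)$ and nonincreasing on $[0,1]$, with $b(t)+b(t-1)=1$ on $[0,1]$. Let $J$ be a finite set and $\sigma\in\{\pm1\}^J$. For $j\in\Z^J$, let $A_\sigma(j)$ be the set of all $j'\in\Z^J$ such that, for each $H\in J$,
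\[ j'_H=j_H\ \text{ if }\sigma_H(-1)^{j_H}=1,\qquad j'_H=j_H\pm1\ \text{ otherwise}. \]
The {\bf staircase} of mesh $1/\nu$ of a smooth function $g$ on $\R^J$ is the smooth function
\[ g_\sigma(t)=\sum_{j\in\Z^J}V(j)\prod_{H\in J}b(\nu t_H-j_H),\qquad V(j)=\max_{j'\in A_\sigma(j)}g(j'/\nu). \]
This construction commutes with the sign changes $t_H\mapsto-t_H$.

\begin{lemma}\label{lem:stair}
Let $C$ be the closed cube of center $t$ and half-side $2/\nu$.

i) The germ of $g_\sigma$ at $t$ depends only on $g|_C$, and $\min_Cg\le g_\sigma(t)\le\max_Cg$. A variable on which $g|_C$ does not depend can be omitted from $J$ in computing $g_\sigma(t)$.

ii) If $\partial_Hg_\sigma(t)\ne0$, then $\sigma_H\sin(\pi\nu t_H)\,\partial_Hg_\sigma(t)>0$.

iii) If $\partial_Hg\ge0$ on $C$, then $\partial_Hg_\sigma(t)\ge0$. The same holds with $\le$.
\end{lemma}

\begin{proof}
Assertion i) holds because the translates of $b$ form a partition of unity. If $\nu t_H\in\Z$, then $\partial_Hg_\sigma(t)=0$. Suppose $i<\nu t_H<i+1$ with $i\in\Z$. Then $\partial_Hg_\sigma(t)$ is a nonnegative combination of differences $V(j^+)-V(j)$, where $j_H=i$ and $j^+$ is obtained from $j$ by adding $1$ to $j_H$. The sign of $\sigma_H\sin(\pi\nu t_H)$ is $\sigma_H(-1)^i$. If it is positive then $A_\sigma(j)\subset A_\sigma(j^+)$, and otherwise the opposite inclusion holds. This gives ii). If $g$ is monotone in $t_H$, the maximum defining $V(j)$ is attained at the largest (respectively smallest) allowed value of $j'_H$, and these values are nondecreasing in $j_H$. This gives iii).
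\end{proof}

Suppose that $g$ has no critical point on a compact set $\Sigma$. Let $\eta$ be an odd smooth function which vanishes on $[0,\delta]$ and is positive on $(\delta,\infty)$, and put
\begin{equation}\label{eq:Y}
Y=\sum_H\eta(\partial_Hg)\,\partial_H.
\end{equation}
This field is unaffected by sign changes of the coordinates. Take $\delta$ small, and then $\nu$ large. By i), iii) and the uniform continuity of $g$ and $\partial_Hg$, we have on $\Sigma$, for all $\sigma$,
\begin{equation}\label{eq:mono}
Yg>0,\qquad Yg_\sigma\ge0,\qquad|g_\sigma-g|<1/8.
\end{equation}
The role of $Y$ is to control the diffeomorphism type of a level set.

\begin{lemma}\label{lem:graph}
Let $g$ be an invariant smooth function with $\Sigma=g^{-1}([-1,1])$ compact, and let $X,Y$ be invariant vector fields with $Yg>0$ on $\Sigma$. Let $G$ be an invariant $C^1$ function near $\Sigma$ with $|G-g|<1/4$ and $YG\ge0$ on $\Sigma$. Assume that $XG>0$ on $\Sigma\cap G^{-1}(c)$ for some $|c|<1/4$. Then $X$ is transverse to an invariant smooth hypersurface equivariantly diffeomorphic to $g^{-1}(0)$.
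\end{lemma}

\begin{proof}
Take $\epsilon>0$ small, and an invariant smooth function $G'$ sufficiently $C^1$-close to $G+\epsilon g$. On $\Sigma$ we have $YG'>0$ and $|G'-g|<1/2$, and $XG'>0$ where $G'=c$. The flow of $Y/Yg$ identifies $\Sigma$ equivariantly with $g^{-1}(0)\times[-1,1]$. Along each interval $G'-c$ has positive derivative and changes sign. Hence $\{G'=c\}$ is the graph of an invariant smooth function on $g^{-1}(0)$.
\end{proof}

\subsection{The descent theorem}

\begin{thm}[Descent]\label{thm:descent}
Let $W^d$, $d\ge2$, be a closed $\Gamma$-manifold with an $m$-cyclic logarithmic map $y$. If $0$ is a regular value of an invariant smooth function $g_0$ on $W$, then $S=g_0^{-1}(0)$ admits an $m$-cyclic logarithmic map.
\end{thm}

\begin{proof}
We use the box charts of Lemma \ref{lem:box}.

\step1{There is an invariant smooth function $g$ without critical values in $[-1,1]$, with $g^{-1}(0)$ equivariantly diffeomorphic to $S$, such that in every box chart $g$ is independent of $z$, and $\partial_Hg=0$ where $|t_H|\ge1$.}

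Choose an even smooth function $\lambda$ on $\R\setminus\{0\}$ with $t\lambda'(t)\ge0$, equal to $\log|t|$ near $0$ and to $0$ for $|t|\ge1$. The map $u=y-\sum_Hv_H\lambda(t_H)$ extends smoothly to $W$. For $0\le s\le1$ put $P_s(x)=\rho(-su(x),x)$. These maps are smooth and equivariant, and preserve each orbit of $\rho$. In a box chart,
\begin{equation}\label{eq:P}
y\circ P_s=\sum_{H\in J}v_H\big((1-s)\log|t_H|+s\lambda(t_H)\big)+(1-s)f(z).
\end{equation}
For $s<1$ this is a logarithmic map with the same associated vectors as $y$, by Lemma \ref{lem:restrict}. Take normal charts with the same basis for $y\circ P_s$ at $x$ and for $y$ at $P_s(x)$. In these charts the smooth map $P_s$ must multiply each coordinate by a nonzero constant. So the $P_s$, $s<1$, are local diffeomorphisms. Since $W$ is closed and $P_0$ is the identity, they are diffeomorphisms.

By \eqref{eq:P}, the differential of $P_1$ kills the $z$-directions, and kills $\partial_H$ where $|t_H|\ge1$. This holds at regular points, hence everywhere. By Sard's theorem, choose a regular value $c$ of $g_0\circ P_1$ so close to $0$ that $g_0^{-1}(c)$ is equivariantly diffeomorphic to $S$, with $c$ regular for $g_0$. Then $c$ is a regular value of $g_0\circ P_s$ for all $s\in[0,1]$, so the corresponding level sets are equivariantly diffeomorphic. Let $g$ be a large multiple of $g_0\circ P_1-c$.

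\step2{Refinement of the action.}

Put $X=X_\e$. By \eqref{eq:box}, in a box chart
\[ X=Z(z)+\sum_{H\in J}c_H(z)\,t_H\partial_H, \]
where $Z$ is a vector field on $B$. The function $c_H=Xt_H/t_H$ is well defined, invariant and bounded on $U_H$.

Fix an odd $C^1$ function $\theta$ which vanishes on $[0,3]$, is smooth with $\theta'>0$ on $(3,\infty)$, equals $(t-3)^2$ just to the right of $3$, and equals $t$ for $t\ge4$. Replacing each $t_H$ by $\theta(t_H)$ in every box chart defines an equivariant $C^1$ map $\kappa:W\to W$.

Let $\nu\ge2$ be an integer and $\mu>0$, both to be chosen later. Take an odd smooth function $\xi$ with only simple zeros such that
\[ \xi(t)=\mu\sin(\pi\nu t)\quad(|t|\le2),\qquad\xi=\theta/\theta'\quad(|t|>3). \]
Integrating $1/\xi$ in the sense of principal values gives an even function $\Lambda$ with $\Lambda'=1/\xi$, equal to $\log|t|$ for $|t|\ge4$, such that $\Lambda-\xi'(a)^{-1}\log|t-a|$ is smooth at each zero $a$ of $\xi$. Put
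\[ y'=y+\sum_Hv_H\big(\Lambda(t_H)-\log|t_H|\big). \]
In a box chart $y'=\sum v_H\Lambda(t_H)+f(z)$. By Lemma \ref{lem:restrict} it is a logarithmic map, with associated vectors $v_H/\xi'(a)$, so it is $m$-cyclic. Its generator in the direction $\e$ is
\[ X'=Z(z)+\sum_{H\in J}c_H(z)\,\xi(t_H)\,\partial_H. \]
Since $\xi\theta'=\theta$, every smooth function $\varphi$ on $W$ satisfies
\begin{equation}\label{eq:semi}
X'(\varphi\circ\kappa)=(X\varphi)\circ\kappa.
\end{equation}
The right-hand side does not depend on $\nu$ or $\mu$. By Lemma \ref{lem:restrict}, it suffices to find an equivariant copy of $S$ transverse to $X'$.

\step3{Construction of a function $G$.}

Let $\sigma$ assign a sign $\sigma_H$ to each singular hypersurface of $y$. Define $g_\sigma(x)$ as the value at $x$ of the staircase of mesh $1/\nu$ of the restriction of $g$ to the box of $x$. (This restriction extends to $\R^J$, with $\partial_Hg=0$ for $|t_H|\ge1$.) At any other point of a box chart of $x$, each additional box variable satisfies $|t_{H'}|>4$, and can be omitted by Lemma \ref{lem:stair} i). So throughout the chart, $g_\sigma$ is the staircase of $g$ in the variables $(t_H)_{H\in J}$. It follows that $g_\sigma$ is smooth, invariant and independent of $z$, and that $\partial_Hg_\sigma=0$ for $|t_H|\ge2$. Therefore
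\begin{equation}\label{eq:Xg}
X'g_\sigma=\mu\sum_Hc_H\sin(\pi\nu t_H)\,\partial_Hg_\sigma.
\end{equation}
Formula \eqref{eq:Y} defines an invariant field $Y$ on $W$, and \eqref{eq:mono} holds on $\Sigma=g^{-1}([-1,1])$ for all large $\nu$. Moreover $d\kappa(Y)=0$, because the coefficient of $\partial_H$ in $Y$ vanishes unless $|t_H|\le1$.

The box of a fixed point $p$ of $\rho$ is an open neighborhood of $p$, on which the $c_H$ $(H\ni p)$ are nonzero constants. Let $\sigma(p)_H$ be the sign of $c_H(p)$ if $p\in H$, and $+1$ otherwise. The assignment $p\mapsto\sigma(p)$ is invariant. So there is an invariant smooth partition of unity $(\chi_\sigma)$ with $\chi_{\sigma(p)}=1$ near each $p$. Take $F$ from Proposition \ref{prop:lyap}, scaled so that $|F|<1/8$, and put
\[ G=F\circ\kappa+\sum_\sigma(\chi_\sigma\circ\kappa)\,g_\sigma. \]
For large $\nu$ we have $|G-g|<1/4$ and $YG\ge0$ on $\Sigma$.

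\step4{Transversality.}

The set $\kappa^{-1}(p)$ is the cube $[-3,3]^d$ in the box of $p$. Choose an open neighborhood $V_p$ of it in that box on which $\chi_{\sigma(p)}\circ\kappa=1$, and let $V=\bigcup_pV_p$. By \eqref{eq:semi} and $\sum\chi_\sigma=1$,
\[ X'G=(XF)\circ\kappa+\sum_\sigma\big((X\chi_\sigma)\circ\kappa\big)(g_\sigma-g)+\sum_\sigma(\chi_\sigma\circ\kappa)\,X'g_\sigma. \]
On the compact set $W\setminus V$ the first term is at least $2\epsilon$, for some $\epsilon>0$ independent of $\nu$ and $\mu$. As $g_\sigma\to g$ uniformly when $\nu\to\infty$, we can fix $\nu$ so large that the second term has absolute value less than $\epsilon$. By \eqref{eq:Xg} we can then fix $\mu$ so small that the same holds for the third term. Thus $X'G>0$ on $W\setminus V$.

On $V_p$ we have $X'G=(XF)\circ\kappa+X'g_{\sigma(p)}$. Both terms are nonnegative, the second one by \eqref{eq:Xg} and Lemma \ref{lem:stair} ii). If both vanish at $x$, then $\kappa(x)=p$ and $dg_{\sigma(p)}(x)=0$, so $G(x)-F(p)$ is a critical value of the smooth function $g_{\sigma(p)}$. By Sard's theorem, $X'G>0$ on $G^{-1}(c)$ for almost every $c$. Lemma \ref{lem:graph} finishes the proof.
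\end{proof}

\section{Totally hyperbolic actions}

\subsection{Actions invariant under a finite group}

\begin{prop}\label{prop:start}
Let $N$ be a closed $\Gamma$-manifold of dimension $n\ge1$, and $L$ a sum of $m>n$ real $\Gamma$-line bundles. Suppose that $L$ has an invariant section $s$ such that $ds:TN\to L$ is injective, with cokernel $\Gamma$-isomorphic to $\R^{m-n}$. Then $N$ admits an $m$-cyclic logarithmic map.
\end{prop}

\begin{proof}
Put $a=m-n$, and choose invariant sections $\zeta_1,\dots,\zeta_a$ which frame a complement of the image of $ds$. For a small ball $B\subset\R^a$, the components $t_1,\dots,t_m$ of $s(x)+\sum u_j\zeta_j(x)$ are local coordinates near every point $(x,u)\in N\times B$. They are defined up to sign, and the $|t_i|$ are invariant. For any positive integer $\nu$,
\[ y=\frac1{\pi\nu}\sum_{i=1}^m\gamma_m(i)\log\Big|\tan\frac{\pi\nu t_i}2\Big| \]
is an $m$-cyclic logarithmic map on $N\times B$. Its generator is $X_\e=\sum c_i\sin(\pi\nu t_i)\,\partial/\partial t_i$, where $\e=\sum c_i\gamma_m(i)$ and all $c_i\neq0$.

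Embed $\T^{a-1}\times(-2,2)$ as an open subset of $B$, and let $g$ be the last coordinate on $N\times\T^{a-1}\times(-2,2)$. Put $\sigma_i=\operatorname{sign}c_i$. The staircase construction is local and commutes with sign changes. So for large $\nu$ it defines an invariant function $g_\sigma$ near the compact set $g^{-1}([-1,1])$, satisfying \eqref{eq:mono}. By Lemma \ref{lem:stair} ii), $X_\e g_\sigma>0$ on each regular level of $g_\sigma$. Lemmas \ref{lem:graph} and \ref{lem:restrict} give an $m$-cyclic map on $N\times\T^{a-1}$.

For $j\ge1$, the zero set in $N\times\T^j$ of the sine of the last angle consists of two invariant copies of $N\times\T^{j-1}$. Hence Theorem \ref{thm:descent} removes the circle factors one at a time.
\end{proof}

\begin{thm}[Equivariant existence]\label{thm:finite}
For a finite group $\Gamma$ acting on a closed manifold $N$ of positive dimension, the following are equivalent:

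i) $N$ has a totally hyperbolic action commuting with $\Gamma$;

ii) the $\Gamma$-bundle $TN$ is stably split;

iii) $N$ has an invariant logarithmic map.
\end{thm}

\begin{proof}
We have seen that iii) implies i). If i) holds, the generators trivialize $T_DN$ equivariantly, and Lemma \ref{lem:log} gives ii).

Assume ii). Let $\Phi:TN\oplus\R^a\to L$ be an equivariant isomorphism onto a sum of line bundles, and put $\alpha=\Phi|_{TN}$. For each $x\in N$ there is an invariant section of $L$ whose differential at $x$ is $\alpha(x)$: prescribe this differential along the finite orbit of $x$, and average. So we can find invariant sections $s_1,\dots,s_l$ and an invariant partition of unity $f=(f_1,\dots,f_l)$ such that $\alpha'=\sum f_j\,ds_j$ is as close to $\alpha$ as we wish. In particular we may assume that $\alpha'$ is injective, with image complementary to $\Phi(\R^a)$.

Consider the invariant section $s=(\sum f_js_j,\,f)$ of $L\oplus\R^l$. The equivariant automorphism $(v,u)\mapsto(v-\sum u_js_j,\,u)$ of this bundle takes $ds$ to $(\alpha',df)$. The latter map is injective, with image complementary to $\Phi(\R^a)\oplus\R^l$. Proposition \ref{prop:start} gives iii).
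\end{proof}

\subsection{The number of directions and the number of domains}

In this subsection $\Gamma$ is trivial and $M^n$ is closed and connected.

\begin{thm}[Number of directions]\label{thm:lines}
Let $m>n$. Then $M$ has a totally hyperbolic action whose associated vectors lie on at most $m$ lines through the origin if and only if $TM\oplus\R^{m-n}$ is a sum of line bundles. In that case the lines can be taken to be $\R\gamma_n(1),\dots,\R\gamma_n(m)$.
\end{thm}

\begin{proof}
Singular hypersurfaces with proportional vectors are disjoint. Grouping them by lines and applying Lemma \ref{lem:log}, we get $TM\oplus\R^m\cong\R^n\oplus L_1\oplus\dots\oplus L_m$. Stably isomorphic bundles of rank $m>n$ over $M$ are isomorphic, so $\R^n$ can be cancelled.

Conversely, let $L\cong TM\oplus\R^{m-n}$ be a sum of line bundles. Injectivity of $ds$ is an open differential relation on sections of $L$. It is ample, since in each principal direction it is empty or is the complement of an affine subspace of codimension $m-n+1\ge2$. Gromov's $h$-principle for open ample relations \cite[Chapter 18]{EM} gives a section $s$ such that $ds$ is homotopic to the inclusion $TM\subset L$ through injective bundle maps. Its cokernel is trivial, and Proposition \ref{prop:start} applies.
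\end{proof}

\begin{cor}\label{cor:three}
Every closed 3-manifold has a totally hyperbolic action whose associated vectors lie on four lines. Three lines do not suffice unless the manifold is flat.
\end{cor}

\begin{proof}
Bundles of rank 4 over a 3-manifold are classified by $w_1$ and $w_2$, and $w_2(M)=w_1(M)^2$ by Wu's formula. So $TM\oplus\R\cong L\oplus L\oplus L\oplus\R$, where $L=\det TM$. If there are only three lines, the complete fan of each hyperbolic domain \cite[Proposition 5.6]{ZM} consists of the eight octants. The domains are then cubes, which fit together locally as in the standard tiling of $\R^3$.
\end{proof}

On a surface the least number of hyperbolic domains (open orbits) is 4 or 8 \cite[Theorem 5.11]{ZM}. We do not determine this number in higher dimensions, but it is no longer bounded.

\begin{prop}
Given $n,A,\beta$, only finitely many $M^n$ with $\dim H^1(M;\Z_2)\le\beta$, up to homeomorphism, have a totally hyperbolic action with at most $A$ domains. In particular, for $n\geq3$ the least number of domains on $L(p,1)\times\T^{n-3}$ tends to infinity with $p$.
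\end{prop}

\begin{proof}
The orbits form a regular cell complex, since the cubes in the proof of \cite[Theorem 5.9]{ZM} identify each closed orbit with a star-shaped ball. The components of the singular hypersurfaces are independent cellular $(n-1)$-cycles modulo 2, so there are at most $A-1+\beta$ of them. The orbits in the closure of a domain correspond to the cones of its fan. Hence there are at most $A\cdot2^{A-1+\beta}$ cells.
\end{proof}

\section{Extension of torus actions}

Let a $k$-dimensional torus $\T$, with Lie algebra $\mathfrak t$, act effectively on a closed connected $n$-manifold $M$. We call this action {\bf extendable} if it is the associated torus action of a nondegenerate $\R^n$-action. Equivalently, it extends to an effective nondegenerate action of $\T\times\R^{n-k}$. Denote by $M^\circ$ the open set of points with finite stabilizer.

\begin{thm}[Extension theorem]\label{thm:main}
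The action of $\T$ is extendable if and only if the following three conditions hold.
\begin{itemize}
\item[(C1)] Each stabilizer acts on the normal space to the orbit as $\T^e\times G$ acts on $\C^e\times\R^s$, for some $e,s\ge0$ and some subgroup $G\subset\{\pm1\}^s$, the action being coordinatewise.
\item[(C2)] An orbit map induces an injection $H_1(\T;\mathbb Q)\to H_1(M^\circ;\mathbb Q)$.
\item[(C3)] The $\T$-bundle $TM^\circ$ is stably split.
\end{itemize}
\end{thm}

\begin{proof}
\step1{Necessity.}

Let $\rho$ be an extension. Condition (C1) is the linear model of \cite[Proposition 6.1]{ZM}, in which $e$ is the number of elbolic components. So $\rho$ is of type \eqref{eq:NF} on $M^\circ$. Its singular hypersurfaces there are $\T$-invariant, and are finite in number because $M$ is compact. The generators are $\T$-invariant and trivialize $T_DM^\circ$, so Lemma \ref{lem:log} gives (C3).

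Let $\omega$ be the closed $\R^n$-valued 1-form on the regular set with $\omega(X_w)=w$, and let $s_H$ be the sections of Lemma \ref{lem:log}. By \eqref{eq:NF}, $\omega-\sum v_H\,d\log|s_H|$ extends to a smooth closed form on $M^\circ$. Identify $H_1(\T;\Z)$ with the kernel $Z_\rho\subset\R^n$ of $\rho$. As $|s_H|$ is invariant, the period of this form on the orbit loop of $w\in Z_\rho$ is $w$. This proves (C2).

From now on assume (C1)--(C3). If $k=n$ then $M=\T$, so let $r=n-k\ge1$.

\step2{Blowing up.}

The projection of a stabilizer $\T^e\times G$ onto $\T^e$ extends to a homomorphism $\T\to\T^e$. Its kernel $\T'$ contains $G$, and $\T=\T^e\times\T'$. By the slice theorem the orbit has an invariant neighborhood
\begin{equation}\label{eq:model}
\C^e\times(\T'\times_G\R^s).
\end{equation}
Thus $M\setminus M^\circ$ is the union of finitely many transversally intersecting closed submanifolds $E_j$ of codimension 2, each fixed by a circle subgroup. Let $\tau_j$ be the element of order 2 of that circle.

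Let $\widehat M$ be the real projective blow-up of $M$ along all the $E_j$, and $\overline M$ the spherical blow-up. In \eqref{eq:model}, each factor $\C$, with coordinate $z=te^{i\phi}$, is replaced by the M\"obius band $(S^1\times\R)/\pm1$ in the first case, and by $S^1\times[0,\infty)$ in the second. The manifold $\widehat M$ is closed, and $\T$ acts on it with finite stabilizers. Along the exceptional hypersurface $\widehat E_j=\{t_j=0\}$, the element $\tau_j$ acts as the reflection $t_j\mapsto-t_j$. The natural map $\overline M\to\widehat M$ glues each point of the $j$-th boundary face to its image under $\tau_j$. The inclusion of $M^\circ$ as the interior of $\overline M$ is an equivariant homotopy equivalence, as one sees from the flow of an invariant inward vector field.

\step3{The $\T$-bundle $T\widehat M$ is stably split.}

Given a $\T$-bundle $V$ on $\overline M$, glue each vector over the $j$-th face to its image under $\tau_j$, for all $j$. The result $V^\flat$ is a $\T$-vector bundle on $\widehat M$: over the blow-up of \eqref{eq:model}, $V$ is isomorphic to the pull-back of a bundle on $\T'/G$, hence so is $V^\flat$. This operation respects isomorphisms, direct sums and trivial bundles.

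Let $\widehat E=\bigcup\widehat E_j$, and let $V$ be the pull-back of $T_{\widehat E}\widehat M$ to $\overline M$. It restricts to $TM^\circ$, so it is stably split by (C3) and homotopy invariance. Since $\tau_j$ acts trivially on the fibers of $T_{\widehat E}\widehat M$ over $\widehat E_j$, we have $V^\flat=T_{\widehat E}\widehat M$. This bundle is therefore stably split, and so is $T\widehat M$ by Lemma \ref{lem:log}.

\step4{Reduction to a finite group.}

We use the splitting argument of Conner and Raymond \cite{CR}. By (C2), the map $H^1(M^\circ;\Z)\to H^1(\T;\Z)$ has finite cokernel. So for some even $l>0$ there is an invariant closed $\mathfrak t$-valued 1-form on $M^\circ$, with periods in $\ker(\exp)$, whose pull-back by the orbit maps is $l$ times the Maurer--Cartan form. Integrating it gives a smooth map $\psi:M^\circ\to\T$ with
\begin{equation}\label{eq:psi}
\psi(\tau x)=\tau^l\psi(x).
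\end{equation}
Compose $\psi$ with an equivariant map $\overline M\to M^\circ$. As $l$ is even, the result descends to a continuous map $\widehat M\to\T$ satisfying \eqref{eq:psi}. Hence (C2) holds with $\widehat M$ in place of $M^\circ$. Repeating the construction on $\widehat M$ gives a smooth map $\psi:\widehat M\to\T$ satisfying \eqref{eq:psi} for some even $l$.

This map is a submersion. Put $N=\psi^{-1}(1)$ and $\Gamma=\{\tau\mid\tau^l=1\}$. Then $N$ is a closed $\Gamma$-manifold of dimension $r$, and $\widehat M=\T\times_\Gamma N$. Since $T\widehat M|_N=TN\oplus\mathfrak t$, the $\Gamma$-bundle $TN$ is stably split. Theorem \ref{thm:finite} gives a $\Gamma$-invariant logarithmic map $y$ on $N$, and hence an action of $\T\times\R^r$ on $\widehat M$, everywhere of type \eqref{eq:NF}. This action is effective: $y$ extends to a $\T$-invariant map which is translated by $w$ under $(\tau,w)$, and $\T$ acts effectively.

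\step5{Blowing down.}

The hypersurface $\widehat E_j$ is open and closed in the fixed set of $\tau_j$. It is therefore preserved by $\T\times\R^r$, and lies in the singular set $D$. It remains to show that the generators on $M^\circ=\widehat M\setminus\widehat E$ extend smoothly to $M$, with nondegenerate singularities.

Near a point $p\in M\setminus M^\circ$, use coordinates $(z,u,x)$ from \eqref{eq:model}, where $u$ is a local coordinate system on $\T'$ and $z_j=t_je^{i\phi_j}$. Each branch of $D$ over $p$, other than the $\{t_j=0\}$, is invariant under translations in $\phi,u$ and under each reflection $t_j\mapsto-t_j$. By normal crossings and the implicit function theorem, these branches have equations $f_1(t,x),\dots,f_h(t,x)$ which are even in each $t_j$ and have independent differentials in $x$. A smooth function which is even in $t_j$ is a smooth function of $t_j^2=|z_j|^2$ and of the other variables \cite{Whi}. So the $f_i$ are smooth on $M$, and after a change of the coordinates $x$ we may assume $f_i=x_i$.

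The generators form a frame of $T_D\widehat M$, and so do the fields
\[ t_j\frac\partial{\partial t_j},\quad\frac\partial{\partial\phi_j},\quad x_i\frac\partial{\partial x_i}\ (i\le h),\quad\frac\partial{\partial x_i}\ (i>h),\quad\frac\partial{\partial u_i}. \]
The invertible matrix relating the two frames is independent of $\phi,u$ and even in each $t_j$, so it is smooth on $M$. The fields $t_j\partial/\partial t_j$ and $\partial/\partial\phi_j$ are the Euler and rotation fields of the $z_j$-plane. Hence the generators are smooth on $M$. The transversal linear parts of those which vanish at $p$ are exactly the linear combinations of the first three families of fields above. They form a Cartan subalgebra of $gl(2e+h,\R)$, which is the definition of nondegeneracy at $p$.
\end{proof}

\begin{example}
The Hopf action on $S^3$ satisfies (C1) and (C3), but not (C2). Let $\Z_4$ act on $S^2$ by a quarter turn composed with the equatorial reflection. The circle action on $S^1\times_{\Z_4}S^2$ satisfies (C1) and (C2), but not (C3), by Theorem \ref{thm:n-2} below. For $k=0$, (C3) forces the rational Pontryagin classes to vanish, so $\C P^2\times\T^{n-4}$ has no totally hyperbolic action.
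\end{example}

\section{The toric rank}

\subsection{Locally standard actions}

A torus action is {\bf locally standard} if it satisfies (C1) with all groups $G$ trivial. In the language of \cite{ZM}, this is the case without twistings. The quotient $Q=M/\T$ is then a manifold with corners, and $M^\circ$ is a principal bundle over its interior. Such actions are classified by $Q$, the circles attached to its facets, and the Chern class of this bundle \cite{KK}.

\begin{cor}\label{cor:std}
A locally standard action is extendable if and only if its Chern class is torsion and $TQ$ is stably split. The second condition is automatic if $\dim Q\le3$, and both are automatic if $Q$ is contractible.
\end{cor}

\begin{proof}
In the exact sequence $H_2(Q;\mathbb Q)\to H_1(\T;\mathbb Q)\to H_1(M^\circ;\mathbb Q)$, the first map is evaluation of the Chern class. This accounts for (C2). The $\T$-bundles on $M^\circ$ correspond to bundles on $Q$, with $TM^\circ$ corresponding to $TQ\oplus\mathfrak t$. This accounts for (C3). If $\dim Q\le3$, argue as in Corollary \ref{cor:three}, for the product of the double of $Q$ with a torus.
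\end{proof}

For quasitoric manifolds, where $Q$ is a simple polytope, extensions were constructed in \cite{IFM}, up to equivariant homeomorphism.

\begin{remark}
The Chern class need not vanish: the nontrivial principal circle bundle over $\R P^2$ is extendable. So the cross section asserted in \cite[Proposition 6.8]{ZM} has to be replaced in general by a multi-section. We have not used that proposition.
\end{remark}

\subsection{Toric degree $n-2$}

If $k=n-2$ and (C1) holds, then $Q=M/\T=\widehat M/\T$ is a compact surface, possibly with boundary. Its interior points with nontrivial stabilizer have the local model $\R^2/\pm1$. We call them {\bf cone points}.

\begin{thm}\label{thm:n-2}
Let $k=n-2$, and assume (C1). If $\partial Q\ne\emptyset$, the action is extendable. If $\partial Q=\emptyset$, it is extendable if and only if (C2) holds and the number of cone points is not equal to one.
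\end{thm}

\begin{proof}
If $\partial Q\neq\emptyset$, then $H^2(Q;\R)=0$. So the locally free action on $\widehat M$ has a closed connection form, and (C2) follows.

Suppose that $Q$ is closed and has exactly one cone point. A $\T$-line bundle defines a line bundle on the punctured surface. The loop around the puncture is null-homologous modulo 2, so its holonomy is trivial. Hence the stabilizer of the cone point acts trivially on the fiber of every $\T$-line bundle. It acts nontrivially on the tangent space, so (C3) fails.

In the remaining cases we prove (C3). Draw simple arcs with disjoint interiors in $Q$ so that exactly two of them leave each cone point, in different directions. If $\partial Q\ne\emptyset$, let them end perpendicularly at distinct smooth points of the boundary. Otherwise let them join the cone points cyclically. Take the arcs to be straight near their ends in the linear local models. Their preimages in $\widehat M$, together with the hypersurfaces fixed by involutions of $\T$, form a normally crossing family $D$. Every stabilizer acts trivially on the fiber of $T_D\widehat M$, so this bundle is pulled back from the surface $Q$.

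Bundles over a compact surface are stably classified by $w_1,w_2$, and if $Q\ne S^2$ all values of these classes are realized by sums of line bundles. In that case Lemma \ref{lem:log} gives (C3). If $Q=S^2$ without cone points, (C3) holds because $TS^2$ is stably trivial. If $Q=S^2$ with at least two cone points, regard this orbifold as the double of a polygon, and take the sides as arcs. The reflection exchanging the two halves acts trivially on the logarithmic tangent bundle along the sides. So this bundle is pulled back from the polygon, hence is trivial, and Lemma \ref{lem:log} applies again.
\end{proof}

\subsection{Dimensions three and four}

\begin{thm}[Toric rank of 3-manifolds]
The toric rank of a closed connected orientable 3-manifold is:
\begin{itemize}
\item $3$ for $\T^3$;
\item $2$ for $S^3$, $S^2\times S^1$ and the lens spaces;
\item $1$ for the other connected sums of copies of $S^2\times S^1$ and $\R P^3$, and for the other Seifert manifolds with orientable base, Euler number zero, and all exceptional fibers of order $2$;
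\item $0$ in all remaining cases.
\end{itemize}
\end{thm}

\begin{proof}
The first two items are in \cite[Section 3.2]{ZM}, and toric degree $0$ always occurs by Corollary \ref{cor:three}. An effective circle action on a 3-manifold satisfies (C1) exactly when its finite stabilizers have order at most 2.

If such an action has fixed points, it is extendable by Theorem \ref{thm:n-2}. By \cite{Ray}, an orientable 3-manifold with a circle action having fixed points is a connected sum of $S^3$, copies of $S^2\times S^1$, and one lens space $L(\alpha,\beta)$ for each exceptional orbit of order $\alpha$; all such sums occur. Here $\alpha=2$.

An action without fixed points is a Seifert fibration with orientable base, and (C2) means that its Euler number is zero. This is impossible with exactly one exceptional fiber, so Theorem \ref{thm:n-2} imposes no further condition.
\end{proof}

\begin{thm}[Toric rank of simply connected 4-manifolds]
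Let $M$ be a closed simply connected 4-manifold. If $M$ is a connected sum of copies of $S^4$, $\pm\C P^2$ and $S^2\times S^2$, its toric rank is $2$. Otherwise its toric rank is $0$ if $M$ is spin with signature zero, and in all other cases $M$ has no nondegenerate $\R^4$-action.
\end{thm}

\begin{proof}
Since $\chi(M)>0$, every torus action has a fixed point, so $k\le2$. As recalled in \cite[Section 3.1]{ZM}, only the listed connected sums carry a nontrivial circle action, by \cite{Fin} and the Poincar\'e conjecture. Each of them carries a locally standard $\T^2$-action whose quotient is a disk \cite{OR}, and this action is extendable by Corollary \ref{cor:std}. For the other manifolds only $k=0$ is possible. All real line bundles on $M$ are trivial, so (C3) says that $TM$ is stably trivial. This means that $w_2=0$ and $p_1=0$, i.e.\ that $M$ is spin with signature zero.
\end{proof}

\end{document}
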